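\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\lone}{\ell^1(X,\mu)}
\newcommand{\one}{\mathbf{1}}

\title[The generalized porous medium equation on graphs]{The generalized porous medium equation on graphs: a short proof of existence and uniqueness for $\ell^1$ data}
\author{Claude}
\date{Autonomous unpublished manuscript}

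\begin{document}

\begin{abstract}
We give a short proof that, on every weighted graph, the generalized porous medium operator has a densely defined $m$-accretive restriction in $\ell^1$. Existence and uniqueness of mild solutions follow. The domain is given by an explicit linear condition, and the resolvent equation is solved on the whole graph by one monotone iteration, for data of any sign.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the \emph{generalized porous medium equation}
\begin{equation}\tag{GPME}\label{GPME}
\partial_t u+\Delta\Phi u=f \quad\text{on } (0,T)\times X,\qquad u(0)=u_0 .
\end{equation}
Here $T\in(0,\infty]$, $\Delta$ is the formal Laplacian of a weighted graph $G=(X,w,\kappa,\mu)$, and $\Phi u=\phi\circ u$. Throughout, $\phi\colon\R\to\R$ is continuous and nondecreasing with $\phi(0)=0$. The associated operator on $\lone$ is
\[
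\cL u\coloneqq\Delta\Phi u,\qquad
\dom(\cL)\coloneqq\{u\in\lone\mid \Phi u\in\dom(\Delta),\ \Delta\Phi u\in\lone\}.
\]

Bianchi, Setti and Wojciechowski \cite[Theorems 1 and 2]{BSW} treated the case where $\phi$ is an increasing bijection. They found a dense set $\Omega$ on which $\cL$ is accretive and solved $(\id+\lambda\cL)u=g$ in $\Omega$ for $g$ of one sign. For general $g$ they assumed one of the following:
\begin{itemize}
\item[(H1)] $G$ is locally finite;
\item[(H2)] $\inf_X\mu>0$;
\item[(H3)] $\sup_x \mu(x)^{-1}\sum_y w(x,y)<\infty$ and $\Phi$ maps $\lone$ into itself.
\end{itemize}
Mild solutions then come from the generation theorem for nonlinear semigroups. Their proof first solves the equation on finite graphs by a theorem of Willson. It then uses a connected exhaustion by Dirichlet subgraphs, a comparison principle, monotone limits for data of one sign, a diagonal argument for general data, and a reduction to connected components.

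Bianchi, Keller, Setti and Wojciechowski \cite[Theorem 3.11]{BKSW} recently removed (H1)--(H3) and allowed the present class of $\phi$; the consequence for mild solutions is \cite[Theorem 4.1]{BHSW}. This is the closest earlier work, and the generality of the statements below is due to it. Its groundwork includes an extension of the comparison principle of \cite{BSW}, proved by descent along paths, and accretivity on finitely supported functions.\footnote{Our description of \cite{BKSW} rests on its introduction and preliminaries. We have not examined the proof of its Theorem 3.11.}

Our contribution is a proof that needs none of these preparations. It uses no subgraphs, compactness or fixed point theorem, and it does not distinguish cases for the graph or the data. Its only tools are monotone and dominated convergence for series. We write down a vector space $\cV$, independent of $\phi$, and let $\Omega$ consist of those $u\in\dom(\cL)$ with $\Phi u\in\cV$. Accretivity then follows from a linear inequality, and surjectivity from a barrier which solves a linear equation.

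The main results are as follows, with $\|\cdot\|$ the norm of $\lone$.

\begin{theorem}\label{thm:1}
Let $G$ be a graph. There is a set $\Omega\subseteq\dom(\cL)$, dense in $\lone$, such that $\cL_{|\Omega}$ is $m$-accretive. Thus, for all $\lambda>0$ and $g\in\lone$, exactly one $u\in\Omega$ satisfies
\[
(\id+\lambda\cL)u=g .
\]
Moreover $\|u\|\le\|g\|$, and $g\ge0$ (resp.\ $g\le 0$) implies $u\ge0$ (resp.\ $u\le0$).
\end{theorem}

\begin{theorem}\label{thm:2}
Let $G$ be a graph, $u_0\in\lone$ and $f\in L^1_{\mathrm{loc}}([0,T];\lone)$. Then \eqref{GPME} has a unique mild solution $u$ for the operator $\cL_{|\Omega}$. If $T<\infty$, there is a continuous $\delta\colon[0,\infty)\to[0,\infty)$ with $\delta(0)=0$ such that all $\epsilon$-approximate solutions $u_\epsilon$ satisfy
\begin{equation}\label{eq:rate}
\|u(t)-u_\epsilon(t)\|\le\delta(\epsilon)\qquad\text{for } t\in[0,T-\epsilon].
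\end{equation}
If $\hat u$ is the mild solution with data $(\hat u_0,\hat f)$, then for all times $t_1<t_2$
\begin{equation}\label{eq:contr}
\|u(t_2)-\hat u(t_2)\|\le\|u(t_1)-\hat u(t_1)\|+\int_{t_1}^{t_2}\|f(s)-\hat f(s)\|\,ds .
\end{equation}
If $u_0$ and $f$ are nonnegative (resp.\ nonpositive), then so is $u$.
\end{theorem}

Our set $\Omega$ turns out to equal the one in \cite{BSW}, so the uniqueness class is the one used in the proof there. It cannot be enlarged to all of $\dom(\cL)$ in general, see Example~\ref{ex}.

The note is arranged as follows:
\begin{itemize}
\item Section~\ref{sec:prelim} fixes the notation and defines $\Omega$.
\item Section~\ref{sec:cauchy} recalls mild solutions and the generation theorem. As in \cite{BSW}, the latter serves only to pass from Theorem~\ref{thm:1} to Theorem~\ref{thm:2}.
\item Section~\ref{sec:main} proves both theorems, using two linear lemmas proved in Appendix~\ref{app:A}.
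\end{itemize}
Appendix~\ref{app:B} compares $\Omega$ with the domains in \cite{BSW} and is not needed for the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $X$ be countable and $\mu\colon X\to(0,\infty)$. We write $C(X)$ for the real functions on $X$ and $C_c(X)$ for those of finite support. Products, quotients, inequalities and, unless stated otherwise, limits of functions are pointwise. In particular, $c>0$ means that $c(x)>0$ for all $x$. We put $u^+\coloneqq\max\{u,0\}$ and
\[
\|u\|\coloneqq\sum_{x\in X}|u(x)|\mu(x)\in[0,\infty].
\]
We fix once and for all a function $\eta\in\lone$ with $\eta>0$.

\subsection{The graph setting}
A \emph{graph} $G=(X,w,\kappa,\mu)$ consists of $X$ and $\mu$ as above, a killing term $\kappa\colon X\to[0,\infty)$, and a symmetric weight $w\colon X\times X\to[0,\infty)$ with $w(x,x)=0$ and $\sum_y w(x,y)<\infty$ for all $x$. Set
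\[
\Deg(x)\coloneqq\frac{\kappa(x)+\sum_y w(x,y)}{\mu(x)},\qquad
Wv(x)\coloneqq\frac1{\mu(x)}\sum_{y}w(x,y)v(y).
\]
On nonnegative functions $W$ is always defined, with the value $\infty$ allowed and $0\cdot\infty=0$. The formal Laplacian is
\[
\Delta v\coloneqq\Deg v-Wv,\qquad \dom(\Delta)\coloneqq\{v\in C(X)\mid W|v|<\infty\}.
\]
Exchanging the order of summation and using the symmetry of $w$ gives
\begin{equation}\label{eq:tonelli}
\|Wh\|\le\|\Deg h\|\qquad\text{for } h\ge0 .
\end{equation}

For $c\in C(X)$ with $c>0$, and for $h,\rho\ge0$, define
\[
P_ch\coloneqq\frac{Wh}{c+\Deg},\qquad
R_c\rho\coloneqq\sum_{j=0}^\infty P_c^{\,j}\Bigl(\frac{\rho}{c+\Deg}\Bigr).
\]
Thus $R_c$ is the Neumann series for $(c+\Delta)^{-1}$. Both operators preserve order, and both increase when $c$ decreases.

\begin{definition}[The space $\cV$ and the set $\Omega$]\label{def:V}
We let
\begin{align*}
\cV&\coloneqq\{v\in\dom(\Delta)\mid P_c^{\,n}|v|\to0 \text{ for every } c\in C(X) \text{ with } c>0\},\\
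\Omega&\coloneqq\{u\in\dom(\cL)\mid\Phi u\in\cV\}.
\end{align*}
\end{definition}

Clearly $\cV$ is a vector space, and it is \emph{solid}: if $v\in\cV$ and $|\tilde v|\le|v|$, then $\tilde v\in\cV$. Membership in $\cV$ plays the role of a Dirichlet condition at infinity.

\subsection{\texorpdfstring{$m$}{m}-accretive operators}
An operator $\cA$ in a real Banach space $E$ is \emph{accretive} if
\[
\|u-\hat u\|\le\|(\id+\lambda\cA)u-(\id+\lambda\cA)\hat u\|
\]
for all $u,\hat u\in\dom(\cA)$ and $\lambda>0$. It is \emph{$m$-accretive} if, in addition, each $\id+\lambda\cA$ maps $\dom(\cA)$ onto $E$.

\section{The Cauchy model problem}\label{sec:cauchy}

Let $\cA$ be an operator in $E$, and let $T<\infty$, $u_0\in E$ and $f\in L^1([0,T];E)$. We consider the problem $\partial_tu+\cA u=f$, $u(0)=u_0$.

\begin{definition}[$\epsilon$-approximate solution]
An \emph{$\epsilon$-discretization} consists of times $0=t_0<\dots<t_n\le T$ and elements $f_1,\dots,f_n\in E$ such that
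\[
\lambda_k\coloneqq t_k-t_{k-1}\le\epsilon,\qquad T-t_n\le\epsilon,\qquad
\sum_{k=1}^n\int_{t_{k-1}}^{t_k}\|f(t)-f_k\|\,dt\le\epsilon .
\]
Suppose that $u_1,\dots,u_n\in\dom(\cA)$ satisfy
\begin{equation}\label{eq:euler}
(\id+\lambda_k\cA)u_k=u_{k-1}+\lambda_kf_k .
\end{equation}
The function $u_\epsilon$ equal to $u_0$ at $t=0$ and to $u_k$ on $(t_{k-1},t_k]$ is then an \emph{$\epsilon$-approximate solution}.
\end{definition}

\begin{definition}[Mild solution]
A function $u\in C([0,T];E)$ is a \emph{mild solution} for $\cA$ if for each $\epsilon>0$ some $\epsilon$-approximate solution satisfies $\|u(t)-u_\epsilon(t)\|<\epsilon$ on $[0,t_n]$. For $T=\infty$, this is required on every bounded interval $[0,a]$.
\end{definition}

The following generation theorem is due to Crandall and Liggett \cite{CL} and to B\'enilan \cite{Ben}; see \cite[Theorem 4.1 and Corollary 4.1]{Bar}.

\begin{thm}\label{thm:gen}
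Let $\cA$ be $m$-accretive in $E$ and $T<\infty$. For all $u_0\in\overline{\dom(\cA)}$ and $f\in L^1([0,T];E)$ there is a unique mild solution. It satisfies \eqref{eq:rate} for some continuous $\delta$, depending on the data, with $\delta(0)=0$. Any two such solutions satisfy \eqref{eq:contr}.
\end{thm}

In \cite{BSW} the discretizations have $f_k=f(t_k)$. These exist for every $\epsilon$ by \cite[Lemma 4.1]{Ev}, so by \eqref{eq:rate} this convention gives the same solution.

The choice of domain does matter. The wording of \cite[Definition 3.2]{BSW} admits all $u_k\in\dom(\cL)$, whereas the proof there applies the generation theorem to $\cL_{|\Omega}$. With the wider reading, uniqueness fails even for positive data on a locally finite graph.

\begin{example}\label{ex}
Let $X=\{0,1,2,\dots\}$, with edges of weight $1$ between consecutive integers, $\kappa=0$ and $\phi(s)=s$. Put $h(n)=n+2^{-n}$ and $\mu(n)=2^{-n-1}/h(n)$. Then $\mu(n)\Delta h(n)=-2^{-n-1}$ for all $n\geq 0$, so $\Delta h=-h$ and $\|h\|=1$. Take $u_0=h$, $f=0$ and a constant step $\lambda<1$. The functions $u_k=(1-\lambda)^{-k}h$ solve \eqref{eq:euler} with $\cA=\cL$, so $e^th$ is a mild solution for $\cL$. The solution from Theorem~\ref{thm:2} is a different one, since its norm is at most $1$.
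\end{example}

\section{Existence and uniqueness of mild solutions}\label{sec:main}

We use two linear facts from Appendix~\ref{app:A}. Lemma~\ref{lem:pot} says that, for $0\le\rho\in\lone$, the function $p=R_c\rho$ lies in $\cV$, solves $(c+\Delta)p=\rho$ and obeys $\|cp\|\le\|\rho\|$. Lemma~\ref{lem:mass} says that $z+\Delta h\le\rho$ implies $\|z\|\le\|\rho\|$ whenever $z,h,\rho\ge0$ and $h\in\cV$. The bound on $cp$ does not depend on $c$. This lets us choose $c$ so small that $p$ becomes a barrier for the nonlinear equation.

Several ingredients are classical. The reduction of $L^1$-accretivity to a linear inequality goes back to Br\'ezis and Strauss \cite{BS}, and the pointwise estimate in Step~I is a discrete form of Kato's inequality. Step~III is the monotone nonlinear Jacobi iteration, see \cite[Chapter 13]{OR}. For a potential-theoretic treatment of semilinear equations driven by Dirichlet forms, see \cite{KR}. What we have not found elsewhere is the use of $\cV$ to describe the domain and the barrier of Step~II.

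\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Take $\Omega$ from Definition~\ref{def:V}. Replacing $\phi$ by $\lambda\phi$ turns $\cL$ into $\lambda\cL$ and does not change $\Omega$. We may therefore assume $\lambda=1$.

\medskip
\noindent\textbf{Step 0} (Density).
Let $v\in C(X)$. The first term of the series $R_1\bigl((1+\Deg)|v|\bigr)$ is $|v|$. Lemma~\ref{lem:pot} and solidity therefore give
\begin{equation}\label{eq:crit}
(1+\Deg)v\in\lone\quad\Longrightarrow\quad v\in\cV .
\end{equation}
If $u\in C_c(X)$, this applies to $v=\Phi u\in C_c(X)$, and $\|\Delta v\|\le2\|\Deg v\|<\infty$ by \eqref{eq:tonelli}. Hence $C_c(X)\subseteq\Omega$, and $\Omega$ is dense.

\medskip
\noindent\textbf{Step I} (Accretivity).
Let $u,\hat u\in C(X)$ with $\Phi u,\Phi\hat u\in\cV$; no summability is assumed. Put
\[
g=u+\Delta\Phi u,\qquad \hat g=\hat u+\Delta\Phi\hat u,\qquad z=u-\hat u,\qquad v=\Phi u-\Phi\hat u .
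\]
Since $\phi$ is nondecreasing, $zv\ge0$. Therefore
\[
z^++\Deg v^+=(z+\Deg v)^+=(g-\hat g+Wv)^+\le(g-\hat g)^++W(v^+),
\]
that is, $z^++\Delta(v^+)\le(g-\hat g)^+$. As $v^+\in\cV$, Lemma~\ref{lem:mass} yields
\begin{equation}\label{eq:T}
\|(u-\hat u)^+\|\le\|(g-\hat g)^+\| .
\end{equation}
Exchanging $u$ and $\hat u$ and adding gives $\|u-\hat u\|\le\|g-\hat g\|$. Thus $\cL_{|\Omega}$ is accretive, and solutions in $\Omega$ are unique. Taking one of the two functions to be $0$ gives $\|u\|\le\|g\|$ and, by \eqref{eq:T}, the assertions about signs.

\medskip
\noindent\textbf{Step II} (A barrier).
Fix $g\in\lone$. For each $x$, the map $s\mapsto s+\Deg(x)\phi(s)$ is an increasing homeomorphism of $\R$. So for each $v\in\dom(\Delta)$ there is exactly one function $u\eqqcolon Uv$ with
\begin{equation}\label{eq:U}
u+\Deg\Phi u=g+Wv ,
\end{equation}
and the map $U$ preserves order. We look for a fixed point of $\Phi U$. Define the functions
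\[
\rho\coloneqq|g|+\eta,\qquad M\coloneqq\frac{\|\rho\|}{\mu},\qquad
c\coloneqq\frac{\eta}{1+\Phi M-\Phi(-M)},\qquad p\coloneqq R_c\rho .
\]
By Lemma~\ref{lem:pot}, we have $p\in\cV$, $(c+\Delta)p=\rho$ and $cp\le M$. We claim that
\begin{equation}\label{eq:barrier}
|v|\le p\quad\Longrightarrow\quad|\Phi Uv|\le p .
\end{equation}
Indeed, if $|v|\le p$, then $u=Uv$ satisfies
\[
|u|+\Deg|\Phi u|=|g+Wv|\le|g|+Wp=cp-\eta+\Deg p .
\]
Suppose that $|\Phi u|>p$ at some node. At that node we get $|u|+\eta\le cp\le M$, and hence
\[
\eta\le cp<c\,|\Phi u|\le c\,\bigl(\Phi M-\Phi(-M)\bigr)<\eta .
\]
This contradiction proves \eqref{eq:barrier}.

\medskip
\noindent\textbf{Step III} (Surjectivity).
Let $v_0\coloneqq-p$ and $v_{n+1}\coloneqq\Phi Uv_n$. By \eqref{eq:barrier}, $|v_n|\le p$ for all $n$, and in particular $v_0\le v_1$. Since $\Phi U$ preserves order, $v_n$ increases to some $v$ with $|v|\le p$. Thus $v\in\cV$.

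As $Wp<\infty$, dominated convergence gives $Wv_n\to Wv$. Hence $Uv_n\to u\coloneqq Uv$, and $\Phi u=v$ by the continuity of $\phi$. Now \eqref{eq:U} reads $u+\Delta\Phi u=g$. Step~I gives $\|u\|\le\|g\|$, so both $u$ and $\Delta\Phi u=g-u$ lie in $\lone$. Therefore $u\in\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $T<\infty$. By Theorem~\ref{thm:1}, $\cL_{|\Omega}$ is $m$-accretive and densely defined. Theorem~\ref{thm:gen} gives existence, uniqueness, \eqref{eq:rate} and \eqref{eq:contr}.

Suppose that $u_0,f\ge0$. An $\epsilon$-discretization remains one when each $f_k$ is replaced by $f_k^+$. The corresponding solutions $u_k\in\Omega$ of \eqref{eq:euler} are nonnegative, by Theorem~\ref{thm:1} and induction. So $u\ge0$ by \eqref{eq:rate} and continuity. Nonpositive data are handled in the same way.

For $T=\infty$, the solutions on the intervals $[0,a]$ extend one another by uniqueness, and together they define $u$.
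\end{proof}

\appendix

\section{Auxiliary results}\label{app:A}

For constant $c$, the series $R_c$ and its $\ell^1$ bound come from the construction of the minimal Markov chain by Feller \cite{Fe} and Kato \cite{Ka}. The condition $P^nh\to0$ is the classical test for a nonnegative superharmonic function to be a potential, see \cite{KSK}. Absorbing a term into a variable coefficient, as in Lemma~\ref{lem:mass}, is also standard; compare \cite[Corollary A.3]{BSW}. We prove everything that we use.

\begin{lemma}\label{lem:pot}
Let $c\in C(X)$ with $c>0$, let $0\le\rho\in\lone$ and put $p=R_c\rho$. Then
\[
\|cp\|\le\|\rho\|,\qquad p\in\cV,\qquad (c+\Delta)p=\rho .
\]
\end{lemma}

\begin{proof}
The terms $h_j\ge0$ of the series satisfy $(c+\Deg)h_0=\rho$ and $(c+\Deg)h_{j+1}=Wh_j$. By \eqref{eq:tonelli},
\[
\|ch_j\|+\|(c+\Deg)h_{j+1}\|\le\|(c+\Deg)h_j\| .
\]
Telescoping gives $\|cp\|\le\|\rho\|$, so $p$ is finite. Summing the recursion gives $(c+\Deg)p=\rho+Wp$. Hence $p\in\dom(\Delta)$ and $(c+\Delta)p=\rho$.

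Given any function $b>0$, let $a=\min\{b,c\}$. Then $P_b^{\,n}p\le P_a^{\,n}R_a\rho$. The right-hand side is the $n$-th tail of the series $R_a\rho$, which converges by the first part applied to $a$. So $P_b^{\,n}p\to0$, and $p\in\cV$.
\end{proof}

\begin{lemma}\label{lem:mass}
Let $z,h,\rho\in C(X)$ be nonnegative, with $h\in\cV$ and $z+\Delta h\le\rho$. Then $\|z\|\le\|\rho\|$.
\end{lemma}

\begin{proof}
We may assume $\|\rho\|<\infty$. Suppose first that $z,h>0$ and put $c=z/h$. The hypothesis becomes $h\le\rho/(c+\Deg)+P_ch$. Iterating gives $h\le R_c\rho+P_c^{\,n}h$ for all $n$, so $h\le R_c\rho$ because $h\in\cV$. By Lemma~\ref{lem:pot},
\[
\|z\|=\|ch\|\le\|cR_c\rho\|\le\|\rho\| .
\]
In general, $q=R_1\eta\in\cV$ satisfies $q>0$ and $q+\Delta q=\eta$. Apply the first case to $z+\epsilon q$, $h+\epsilon q$ and $\rho+\epsilon\eta$, and let $\epsilon\downarrow0$.
\end{proof}

\section{The domain of accretivity}\label{app:B}

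Let $X_1\subseteq X_2\subseteq\cdots$ be finite sets with union $X$. For $u$ supported in $X_n$, put $\cL_nu\coloneqq\one_{X_n}\Delta\Phi u$. The domain in \cite[Definition B.5]{BSW} is the set $\Omega^*$ of those $u\in\dom(\cL)$ for which there are $u_n$, supported in $X_n$, with $u_n\to u$ and $\cL_nu_n\to\cL u$ in $\lone$.

\begin{proposition}
We have $\Omega^*=\Omega$. In particular, $\Omega^*$ does not depend on the sets $X_n$.
\end{proposition}

\begin{proof}
Let $u\in\Omega$ and $g=u+\cL u$, and define $U$ by \eqref{eq:U}. Let $\underline u\le0\le\overline u$ be the solutions from Theorem~\ref{thm:1} with $\lambda=1$ and data $-|g|$ and $|g|$. On the order interval $I=[\underline u,\overline u]$, the values of $\Phi$ are dominated by $\Phi\overline u-\Phi\underline u\in\cV$.

Since $\underline u\le U\Phi\underline u$ and $U\Phi\overline u\le\overline u$, the order-preserving map $\one_{X_n}U\Phi$ sends $I$ into itself. Iterating from $\underline u$ as in Step~III gives a fixed point $u_n\in I$. It is supported in $X_n$ and solves $u_n+\cL_nu_n=\one_{X_n}g$. By dominated convergence, every pointwise subsequential limit $\tilde u\in I$ solves $\tilde u+\Delta\Phi\tilde u=g$, so $\tilde u=u$ by Step~I. As $I$ is sequentially compact for pointwise convergence, $u_n\to u$ pointwise, and then in $\lone$ by domination. Thus $\cL_nu_n\to g-u=\cL u$ in $\lone$, and $u\in\Omega^*$.

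Conversely, let $\hat u\in\Omega^*$ with approximants $\hat u_n$, and put $g=\hat u+\cL\hat u$. Let $u\in\Omega$ solve $u+\cL u=g$, and take $u_n$ as above. Now $\cL_n$ is the operator $\cL$ of the finite graph on $X_n$ with killing term $\kappa+\sum_{y\notin X_n}w(\cdot,y)$. It is accretive on all of $C(X_n)$ by Steps 0 and I. Hence
\[
\|u_n-\hat u_n\|\le\|\one_{X_n}g-\hat u_n-\cL_n\hat u_n\|\to0 ,
\]
and $\hat u=u\in\Omega$.
\end{proof}

On a disconnected graph, \cite{BSW} imposes the approximation condition on each component separately. This again gives $\Omega$, because membership in $\cV$ can be tested on each component.

Finally, we recover the fact, shown in \cite{BKSW}, that no restriction of $\cL$ is needed under (H2) or (H3). In these two cases Theorem~\ref{thm:2} therefore also holds with the wider reading discussed before Example~\ref{ex}.

\begin{proposition}
If \textup{(H2)} or \textup{(H3)} holds, then $\Omega=\dom(\cL)$.
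\end{proposition}

\begin{proof}
Let $u\in\dom(\cL)$ and $v=\Phi u$. Under (H2), $u$ vanishes at infinity, and so does $v$. Thus $(|v|-\epsilon)^+\in C_c(X)\subseteq\cV$ for every $\epsilon>0$. Since $P_c1\le1$, we get $\limsup_nP_c^{\,n}|v|\le\epsilon$, so $v\in\cV$. Under (H3), both $v$ and $Wv$ lie in $\lone$. Hence so does $\Deg v=\Delta v+Wv$, and \eqref{eq:crit} applies.
\end{proof}

\end{document}
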